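# The five extremal self-dual Kleinian codes: a counting proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Höhn proved that there are exactly five extremal self-dual codes over the Kleinian four group. We give a short proof, including existence and uniqueness, that uses only linear algebra over $\mathbb F_2$. The possible lengths come from counting the odd words in one subcode with 8 or 16 elements. The two largest codes come from the three ways to split four points into two pairs.

## 1. The theorem and earlier proofs

Let $K=\{0,a,b,c\}\cong\mathbb F_2^2$, and call $a,b,c$ the *letters*. Put $p\cdot q=1$ if $p,q$ are distinct letters, and $p\cdot q=0$ otherwise. Then $(x,y)=\sum_i x_i\cdot y_i$ is a nondegenerate alternating $\mathbb F_2$-bilinear form on $K^n$.

A *code* of length $n\ge1$ is a subspace $C\subseteq K^n$. All dimensions are over $\mathbb F_2$. The code is *self-dual* if $C=C^\perp$, and then $\dim C=n$. The *support* of a word is the set of its nonzero coordinates, and its *weight* is the size of the support. A word is *even* or *odd* according to its weight, and a code is *even* if all its words are.

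A *relabelling* permutes the letters independently at each coordinate. It is linear and preserves weights and the form. Two codes are *equivalent* if they differ by a relabelling and a permutation of coordinates.

Call a self-dual code *extremal* if every nonzero word has weight greater than $n/2$. Höhn phrases the definition in terms of weight enumerators. Section 5 checks that the two definitions agree.

**Theorem** (Höhn [1, Theorem 12]). *Up to equivalence there are exactly five extremal codes, one of each length $1,2,3,5,6$. They are $\gamma_1$, $\epsilon_2$, $\delta_3^+$, the shorter Hexacode $\mathcal C_5$, and the Hexacode $\mathcal C_6$.*

### Earlier proofs

We regard this as the main theorem of [1], since it brings together that paper's invariant theory, classification tables and shadow theory. The proof there has four parts:

- Lengths $n\le6$ are read from tables of all self-dual codes.
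- Longer even codes are excluded by a bound from invariant theory.
- The remaining codes with $7\le n\le11$ are excluded by computing shadow enumerators.
- For $n\ge12$ there is a sketch using the Bürmann–Lagrange formula, a saddle-point estimate and a finite computation.

Rains's shadow bound [2] excludes every unwanted length except $7$.

The simplest earlier determination of the lengths that I know is by Huber, Gühne and Siewert [3, Appendix B]. They treat the more general problem of absolutely maximally entangled qubit states. They combine a parity rule with operator identities on $\lfloor n/2\rfloor+2$ coordinates, refining a bound of Rains and Scott (see [4]). Their proof has four cases modulo $4$ and a separate calculation on nine coordinates for $n=11$. It does not address uniqueness.

Rains [5] proves uniqueness of the quantum Hexacode up to local unitaries, using quartic invariants. Brijder and Traldi [6] prove a graph version of the theorem for $n\ge5$ using isotropic matroids. In that language, lengths $5$ and $6$ are covered by results of Bouchet on prime graphs, quoted in [6]. A recent determinant argument [7] excludes the lengths divisible by $4$.

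### What is new

The contribution is the proof, which rests on two simplifications.

1. As in [3], we consider parity on $\lfloor n/2\rfloor+2$ coordinates. We observe that the subcodes on such sets span the code, so for odd $n$ we may choose one containing an odd word. A direct count then determines the lengths, with no cases modulo $4$ and no exception at $n=11$.
2. One rule, $(*)$ below, describes all the minimum-weight words in length $5$. It gives both existence and uniqueness of $\mathcal C_5$, and from these the same for $\mathcal C_6$, without enumerating codes, graphs or matrices.

Lemma 1, the dimension formula in Lemma 2, and the method of adding or deleting a coordinate are standard. We prove everything we use. In particular, the proof needs no MacWilliams identity, and it bypasses the classification tables of [1] rather than rederiving them.

## 2. Two lemmas

**Lemma 1.** *Let $C$ be self-dual. In any subspace of $C$, either all words are even or exactly half are odd. If $n$ is odd, then $C$ contains an odd word.*

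*Proof.* Checking one coordinate gives
$$\operatorname{wt}(x+y)\equiv \operatorname{wt}(x)+\operatorname{wt}(y)+(x,y)\pmod 2 .$$
So weight modulo $2$ is linear on $C$, which proves the first claim.

Suppose $C$ is even. If $z\notin C=C^\perp$, the same identity shows that exactly half the words of $z+C$ are odd. Summing over cosets gives
$$(1-3)^n=\sum_{z\in K^n}(-1)^{\operatorname{wt}(z)}=|C|=2^n,$$
so $n$ is even. ∎

For a set $S$ of coordinates, let $C_S$ be the subspace of words of $C$ with support contained in $S$.

**Lemma 2.** *Let $C$ be extremal and $|S|\ge n/2$. Then the projection of $C$ to the coordinates outside $S$ is onto, and $\dim C_S=2|S|-n$. If $|S|<n$, then $C$ is spanned by the subspaces $C_{S\cup\{j\}}$ with $j\notin S$.*

*Proof.* If the projection were not onto, some nonzero vector supported outside $S$ would be orthogonal to $C$. It would then be a word of $C$ of weight at most $n/2$, which is impossible.

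The kernel is $C_S$, so $\dim C_S=n-2(n-|S|)$. The sum of the $C_{S\cup\{j\}}$ contains this kernel, and its image contains every vector of weight one. Hence that sum is $C$. ∎

## 3. The possible lengths

Let $C$ be extremal with $n\ge3$, and put $m=\lfloor n/2\rfloor$. By Lemma 2, the subspaces $C_U$ with $|U|=m+2$ span $C$.

The nonzero words of such a $C_U$ have weight $m+1$ or $m+2$. So *sorting them by weight is the same as sorting them by parity*. Let $N$ be the number of weight $m+1$.

**Odd $n$.** By Lemma 2, $|C_U|=8$ and each $(m+1)$-set is the support of exactly one word. Thus $N=m+2$. By Lemma 1, $C$ is not even, so we can choose $U$ with $C_U$ not even. Its seven nonzero words then split by parity as $4+3$. Hence $m+2$ is $3$ or $4$, and **$n=3$ or $n=5$**.

**Even $n$.** By Lemma 2, $|C_U|=16$ and each $(m+1)$-set is the support of exactly three words. Thus $N=3(m+2)$. The fifteen nonzero words either split by parity as $8+7$ or are all even. Since $3$ divides $N$, they are all even and $N=15$. Hence **$n=6$**. This holds for every $U$, so **$C$ is even**.

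## 4. Existence and uniqueness

### Lengths 1, 2 and 3

For $n=1$, relabelling gives $\gamma_1=\{0,a\}$.

For $n=2$, both coordinate projections are bijective. Relabelling gives $\epsilon_2=\{00,aa,bb,cc\}$.

For $n=3$, the words with supports $\{1,2\}$ and $\{1,3\}$ are orthogonal, so they have the same first letter. Relabel them as $aa0$ and $a0a$. There is also an odd word, necessarily of weight $3$. By orthogonality, either all its letters are $a$ or none is. It is not $aaa$, because $aaa+aa0$ has weight $1$. Swapping $b$ and $c$ where needed makes it $bbb$. The code is therefore
$$\delta_3^+=\{000,\ aa0,\ a0a,\ 0aa,\ bbb,\ ccb,\ cbc,\ bcc\}.$$

These three codes are extremal by inspection.

### Length 5

*Uniqueness.* Let $C$ be extremal. Each triple $T$ of coordinates is the support of a unique word $x_T$. These ten words span $C$, because each three-dimensional space $C_U$ with $|U|=4$ contains four of them and is therefore spanned by them.

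If two triples meet in one point, their words agree there, by orthogonality. If they meet in two points, orthogonality says that the words agree at both or at neither. Agreement at both would give a sum of weight $2$. So for distinct triples $T,T'$ containing $i$,
$$x_T\text{ and }x_{T'}\text{ have the same letter at }i\iff T\cap T'=\{i\}.\tag{$*$}$$

A triple $T$ containing $i$ splits the other four coordinates into two pairs: $T\setminus\{i\}$ and the complement of $T$. There are three such splittings. Rule $(*)$ says exactly that **the three letters at $i$ name these three splittings**. Thus the ten words, and hence $C$, are determined up to relabelling.

*Existence.* At each coordinate, name the three splittings $a,b,c$ in any order. Define $x_T$ to have support $T$ and to carry, at each $i\in T$, the name of the splitting given by $T$. These words satisfy $(*)$, so they are pairwise orthogonal.

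Let $\mathcal C_5$ be a maximal self-orthogonal code containing them. It is self-dual, because the form is alternating and so any vector orthogonal to it could be adjoined. Let $D$ be its subcode of even words, which has dimension $4$ by Lemma 1. We claim that
$$\text{every nonzero word of }D^\perp\text{ has weight at least }3.\tag{$**$}$$

Let $z\in D^\perp$ be supported in $\{i,j\}$, where $i\ne j$. Three triples contain $i$ and avoid $j$. By $(*)$, their words carry three different letters at $i$. The pairwise sums of these words lie in $D$, vanish at $j$, and again carry all three letters at $i$. Orthogonality to them forces $z_i=0$. Likewise $z_j=0$, proving $(**)$.

Since $\mathcal C_5\subseteq D^\perp$, the code $\mathcal C_5$ is extremal.

### Length 6

*Existence.* The space $D^\perp/D$ has dimension $2$ and inherits a nondegenerate alternating form. In such a space, as in $K$, any two distinct nonzero vectors have product $1$. So any linear map $f:D^\perp\to K$ with kernel $D$ satisfies $f(y)\cdot f(y')=(y,y')$. Its graph
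$$H_f=\{(y,f(y)):y\in D^\perp\}\subseteq K^6$$
is therefore self-orthogonal of dimension $6$, hence self-dual.

Let $y\in D^\perp$ be nonzero, so $\operatorname{wt}(y)\ge3$ by $(**)$. If $y\in D$, its weight is even. If $y\notin D$, then $f(y)\ne0$. In both cases $(y,f(y))$ has weight at least $4$, so $H_f$ is extremal. Different choices of $f$ differ by relabelling the last coordinate. Call this code $\mathcal C_6$.

*Uniqueness.* Let $H$ be extremal of length $6$. Deleting the last coordinate is injective on $H$, and by Lemma 2 exactly half the words of $H$ end in $0$ or $a$. Thus
$$C'=\{y\in K^5:(y,0)\in H\text{ or }(y,a)\in H\}$$
has dimension $5$ and minimum weight at least $3$. It is self-orthogonal, because the product vanishes on $\{0,a\}$. So $C'$ is extremal, and after relabelling $C'=\mathcal C_5$.

By Section 3, $H$ is even, so $\{y:(y,0)\in H\}=D$. Every word of $H$ is orthogonal to $D\times\{0\}$. Deleting the last coordinate therefore maps $H$ into $D^\perp$, and does so bijectively since both have dimension $6$. Hence $H$ is the graph of a linear map $D^\perp\to K$ with kernel $D$. That is, $H=H_f$.

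This completes the proof of the theorem. ∎

## 5. Agreement with Höhn's formulation

The Hexacode and shorter Hexacode of [1] are self-dual, of lengths $6$ and $5$ and minimum weights $4$ and $3$. By uniqueness they are equivalent to the codes constructed above.

Put $s=u+v$, $t=v(u-v)$ and $m=\lfloor n/2\rfloor$. Höhn calls a self-dual code extremal if its weight enumerator
$$W_C(u,v)=\sum_{x\in C}u^{n-\operatorname{wt}(x)}v^{\operatorname{wt}(x)}$$
is the unique linear combination of the $s^{n-2i}t^i$, $0\le i\le m$, that is congruent to $u^n$ modulo $v^{m+1}$. Such a code is clearly extremal in our sense.

For the converse, it suffices to write down the five enumerators. The code $\mathcal C_5$ has ten words of weight $3$ and sixteen even words. The code $\mathcal C_6$ is even and has $3\binom64=45$ words of weight $4$. This gives:

| Code | Weight enumerator | In terms of $s,t$ |
|---|---|---|
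| $\gamma_1$ | $u+v$ | $s$ |
| $\epsilon_2$ | $u^2+3v^2$ | $s^2-2t$ |
| $\delta_3^+$ | $u^3+3uv^2+4v^3$ | $s^3-3st$ |
| $\mathcal C_5$ | $u^5+10u^2v^3+15uv^4+6v^5$ | $s^5-5s^3t$ |
| $\mathcal C_6$ | $u^6+45u^2v^4+18v^6$ | $s^6-6s^4t+3s^2t^2-8t^3$ |

So all five codes are extremal in Höhn's sense, and the definitions agree.

Lemma 2 also gives the bound $d\le m+1$ on the minimum weight of any self-dual code [1, Theorem 11]. Indeed, if $d>m$, then $C_S\ne0$ whenever $|S|=m+1$.

## 6. A by-product: the symmetries

The construction also yields the following known facts. The last one is [1, Theorem 18], proved there by computing double cosets.

**Corollary.** *We have $\operatorname{Aut}(\mathcal C_5)\cong S_5$ and $|\operatorname{Aut}(\mathcal C_6)|=2160$. The group $\operatorname{Aut}(\mathcal C_6)$ is transitive on the vectors of weight $2$ in $K^6$.*

*Proof.* A permutation $\pi\in S_5$ carries the splittings at $i$ to the splittings at $\pi(i)$. This defines an automorphism of $\mathcal C_5$ sending $x_T$ to $x_{\pi(T)}$. An automorphism that moves no coordinate fixes every $x_T$, and hence every letter. So $\operatorname{Aut}(\mathcal C_5)\cong S_5$. This group is transitive on the pairs consisting of a coordinate and a splitting of the other four, that is, on the vectors of weight $1$ in $K^5$.

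The uniqueness proof for $\mathcal C_6$ can start from any coordinate and any letter. It carries the corresponding vector of weight $1$ to $e=00000a$, and the code to some $H_f$ with $f(\mathcal C_5\setminus D)=\{a\}$. The two such maps $f$ differ by swapping $b$ and $c$, which fixes $e$. So $\operatorname{Aut}(\mathcal C_6)$ is transitive on the $18$ vectors of weight $1$.

An automorphism of this $H_f$ fixing $e$ restricts to an automorphism of $C'=\mathcal C_5$. Conversely, each automorphism of $\mathcal C_5$ extends uniquely to $H_f$, through its action on $D^\perp/D\cong K$, and the extension fixes $e$. The stabiliser of $e$ is therefore $S_5$, and the group has order $18\cdot120=2160$. This stabiliser is transitive on the vectors of weight $1$ in the first five coordinates, which gives transitivity on the vectors of weight $2$. ∎
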